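\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exam}[teo]{Example}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\G}{\Gamma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Cat}{\mathrm{Cat}}

\begin{document}

\title{Birational projections of sandwiched singularities to a plane: types, moduli and algebraic realization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a sandwiched surface singularity $\OO$, we list in closed form the equisingularity types of the complete ideals whose blowing-up has a point analytically isomorphic to $\OO$. We prove that the labelled clusters of each type which give $\OO$ form a smooth irreducible variety, whose codimension depends only on $\OO$. We also show that ``analytically isomorphic'' may be replaced by ``isomorphic'' if $\OO$ is minimal, but not in general.
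\end{abstract}

\section*{Introduction}

Let $(R,\m)$ be the local ring of a point of the complex plane. Sandwiched singularities are the singular points of the surfaces $Bl_J(R)$, where $J$ is a complete $\m$-primary ideal. One singularity $\OO$ comes from many ideals, because it has many birational projections to a plane. Spivakovsky's classification problem \cite{Spi} thus leads to a discrete question, which equisingularity types of ideals give $\OO$, and to a continuous one, which ideals of each type do. After the work of Spivakovsky and M\"ohring \cite{Moh}, the discrete question was treated by Alberich-Carrami\~nana and Fern\'andez-S\'anchez \cite{AF}. They find the \emph{contractions} of the resolution graph by a recursive search, which may run into dead ends, and then extend them to Enriques diagrams. Singularities are compared there up to analytic isomorphism. We strengthen their main result in three ways.

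First, we give a bijective description of the Enriques diagrams (Theorem \ref{types}). It includes some diagrams that the procedure of \cite{AF} misses (Example \ref{missing}). The contractions of a graph with $n$ vertices can be counted in polynomial time, and their number is at most the Catalan number $\Cat_n$. Equality holds exactly for the chains with all weights at least $n$ (Theorem \ref{catalan}).

Second, we pass from the types to the ideals themselves. In \cite{AF} it is decided when the set of clusters of a given type that produce $\OO$ is non-empty. We prove that, once the exceptional curves are labelled, this set is a smooth irreducible variety. Its codimension among the clusters of that type is the same for all types, namely $h^1(Y,\Theta_Y(-\log E))$, where $(Y,E)$ is the minimal resolution of $\OO$ (Theorem \ref{moduli}).

Third, we decide whether the word ``analytically'' can be removed, that is, whether every type is attained by a birational map from the given algebraic surface to the plane. This is so for all minimal singularities, in particular for cyclic quotients: two analytically isomorphic minimal singularities which birationally dominate $R$ have isomorphic local rings (Theorem \ref{minimal}). In general it is false. Under an explicit numerical condition, every birational projection of $\OO$ factors through the given one (Theorem \ref{rigid}). This yields singularities with exponentially many contractions, only one of which is attained, although minimality fails at a single vertex. We do not determine the attained types for the singularities covered by neither theorem.

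Several earlier works are close to ours. The dissections of Section \ref{sec2} are known in computer science as Steiner-closed or $2$-cut search trees \cite{BCIKL,BK,JS}, and the recursion of Section \ref{sec3} follows the dynamic programming of \cite{BK}. The deformations of sandwiched singularities were related to those of plane curves by de Jong and van Straten \cite{JvS}, and Lemma \ref{KS} is an equisingular form of that relation. Gustavsen and de Jong (see \cite{dJ}) recover a plane curve from the singularity when the cluster follows the curve far enough. Mohan Kumar \cite{MK} proved that the local ring of an $A_n$ point on a rational surface is determined by $n$, except for $n=7,8$, where there are two rings. The case of one exceptional curve is studied in \cite{KM}. The proof of Theorem \ref{rigid} uses the classical Noether--Fano method.

The paper is organized as follows. Section \ref{sec1} collects the background. Section \ref{sec2} lists the Enriques diagrams, and Section \ref{sec3} counts the contractions. Section \ref{sec4} studies the ideals of a fixed type. Section \ref{sec5} deals with algebraic projections.

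\section{Preliminaries}\label{sec1}

We refer to \cite{Cas} for infinitely near points and to \cite{Spi,AF} for sandwiched singularities.

\subsection{Clusters and complete ideals}

Let $R=\CC[x,y]_{(x,y)}$ be the local ring of $O\in\mathbb{A}^2\subset\PP^2$. Clusters and $\m$-primary ideals are the same for $R$ and for $\CC\{x,y\}$, so this choice matters only in Section \ref{sec5}. If $K$ is a cluster with origin $O$, we write $S_K$ for the blowing-up of $\mathbb{A}^2$ at all its points and $\Delta_K=\bigcup_{p\in K}E_p$ for the exceptional divisor. The \emph{Enriques diagram} $D$ of $K$ records its ordering and proximity. The weighted dual graph $\G_D$ of $\Delta_K$ is a tree and determines $D$. The weight $-E_p^2$ of $p$ is one plus the number of points proximate to $p$. Blowing up a free point adds an end to the dual graph, and blowing up a satellite point subdivides an edge.

A complete $\m$-primary ideal $J$ is given by its cluster $K$ of base points together with non-negative \emph{excesses}, which are positive at the extremal points. Its equisingularity type consists of the Enriques diagram and the excesses. Points of positive excess are \emph{dicritical}. The surface $Bl_J(R)$ is obtained by contracting the $E_p$ with $p$ non-dicritical, and $S_K$ gives its minimal resolution. We write $\nu_q(p)$ for the multiplicity at $q$ of the irreducible cluster ending at $p$. Every weighted cluster is the sum of these, with its excesses as coefficients.

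\subsection{Diagrams containing a resolution graph}

Fix a singularity $\OO$ of some $Bl_J(R)$. Let $Y$ be its minimal resolution, $E=\bigcup_{v\in\G}E_v$ the exceptional curve and $\G$ its dual graph. We denote by $n$ the number of vertices of $\G$, by $\omega(v)=-E_v^2\ge2$ the weights and by $\delta(v)$ the valencies. The singularity is \emph{minimal} if its fundamental cycle is reduced, that is, if $\omega(v)\geq\delta(v)$ for all $v$.

A \emph{$\G$-diagram} is an Enriques diagram $D$ with an embedding of $\G$ in $\G_D$ as a weighted subgraph. By \cite[Proposition 2.1]{AF}, the types of the ideals whose blowing-up has a point analytically isomorphic to $\OO$ are obtained by giving excesses to the $\G$-diagrams. The excesses must be zero on $\G$ and positive at the extremal vertices of $D$ and at the vertices of $\G_D\setminus\G$ adjacent to $\G$. Elsewhere they are arbitrary. We may therefore forget them.

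Let $\Cl(D)$ be the set of clusters with origin $O$, together with an identification of their Enriques diagram with $D$. Choosing the points one at a time presents $\Cl(D)$ as a tower of smooth fibrations, whose fibres are points or open subsets of $\PP^1$. It is a smooth irreducible variety, its dimension is the number $f(D)$ of free vertices (the root is not free), and the pairs $(S_K,\Delta_K)$ form a family over it with relative normal crossings (cf. \cite{KP,Roe}). For a $\G$-diagram $D$ and $K\in\Cl(D)$, put $E_K=\bigcup_{v\in\G}E_v\subset S_K$. Let $\OO_K$ be the local ring of the point to which $E_K$ contracts. It is the ring of rational functions regular along $E_K$.

\subsection{Neighbourhoods of rational curves}

We use the following standard facts.
\begin{itemize}
\item[(N1)] A smooth rational curve of self-intersection $-b\le0$ on a smooth complex surface has a neighbourhood biholomorphic to a neighbourhood of the zero section of $\OO_{\PP^1}(-b)$. See \cite{Gra} for $b>0$. For $b=0$ it follows from \cite{Kod} and the rigidity of $\PP^1$.
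\item[(N2)] Let $Z$ be a sufficiently large cycle supported on $E$. If a resolution $(Y',E')$ has the same weighted graph of rational curves, and the corresponding cycle $Z'$ is isomorphic to $Z$ as a scheme, then the germs $(Y',E')$ and $(Y,E)$ are biholomorphic, with the same correspondence of components (\cite{Gra}, \cite[Chapter VI]{Lau}).
\item[(N3)] In a smooth holomorphic family of surfaces, a smooth family of $(-1)$-curves can be blown down simultaneously \cite{FN}.
\item[(N4)] A fibre of a ruling (a $\PP^1$-fibration) of a smooth projective surface is a normal crossing tree. Given any component of multiplicity one, all the others can be successively blown down.
\end{itemize}

\section{The Enriques diagrams for a sandwiched singularity}\label{sec2}

In this section we describe all $\G$-diagrams. For a subtree $T\subset\G$, let $\partial T$ be the set of vertices outside $T$ which are adjacent to $T$. A \emph{dissection} of $T$ consists of a vertex $r\in T$, its root, and a dissection of each component of $T-r$. The subtrees that appear are the \emph{pieces}. Each vertex $v$ is the root of exactly one piece $T_v$. A dissection is \emph{admissible} if $|\partial T_v|\le2$ for all $v$. In that case
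\begin{equation}\label{between}
\partial T_v=\{a,b\}\quad\Longrightarrow\quad v\text{ lies on the chain from $a$ to $b$},
\end{equation}
since otherwise a component of $T_v-v$ would be adjacent to $a$, $b$ and $v$.

\begin{lem}\label{dissect}
For any tree $\G$, the Enriques diagrams on the vertices of $\G$ whose unweighted dual graph is $\G$ correspond bijectively to the admissible dissections of $\G$. Under this bijection $T_v=\{u:u\ge v\}$, and $\partial T_v$ is the set of vertices to which $v$ is proximate.
\end{lem}

\begin{proof}
In a cluster, $\{u:u\geq v\}$ is the dual graph of the fibre over the point $v$. The other curves which meet this fibre are those passing through $v$, and there are at most two. Removing $E_v$ leaves the fibres over the successors of $v$. So we obtain an admissible dissection, which determines the diagram.

Conversely, given an admissible dissection, list the vertices so that each $v$ precedes the rest of $T_v$. For an initial segment $P$ of the list, the components of $\G-P$ are pieces. We construct inductively a cluster indexed by $P$ whose dual graph is obtained from $\G$ by deleting the components $T$ with $|\partial T|=1$ and replacing by an edge those with $|\partial T|=2$. The first vertex is the origin. The next vertex $v$ after $P$ is the root of a component $T$. If $\partial T=\{a\}$, blow up a free point of $E_a$. If $\partial T=\{a,b\}$, blow up $E_a\cap E_b$. By \eqref{between} the description of the dual graph persists. In the end the dual graph is $\G$, and $v$ is proximate exactly to the vertices of $\partial T_v$. This relation generates the inclusion order of the pieces, so we recover the given dissection.
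\end{proof}

For such a diagram $C$, the weight of $v$ in $\G_C$ is $w(v)=1+\#\{u:v\in\partial T_u\}$. We call $C$ a \emph{contraction} if $w(v)\le\omega(v)$ for all $v$. This agrees with \cite[\S2]{AF}. A $\G$-diagram is \emph{reduced} if its root lies in $\G$ and each of its other vertices is proximate to some vertex of $\G$.

\begin{lem}\label{reduced}
Let $D$ be a $\G$-diagram.
\begin{itemize}
\item[(a)] $\G$ has a least vertex $r$, and its other vertices are proximate to some vertex of $\G$. A vertex proximate to two vertices of $\G$ belongs to $\G$.
\item[(b)] The vertex $r$ and the vertices proximate to some vertex of $\G$ form a subdiagram $D^{\rm red}$, which is a reduced $\G$-diagram.
\end{itemize}
Conversely, an Enriques diagram is a $\G$-diagram if it has a reduced $\G$-diagram as a subdiagram and no further vertex proximate to a vertex of $\G$.
\end{lem}

\begin{proof}
Apply Lemma \ref{dissect} to $\G_D$. Since $\G$ is connected, the root $r$ of the smallest piece containing $\G$ lies in $\G$. If $v\in\G-r$, then $T_v$ meets $\G$ without containing it, so $\partial T_v$ meets $\G$. The last claim of (a) follows from \eqref{between}.

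If $p$ is proximate to $v$, so is every $q$ with $v<q\le p$. Hence $D^{\rm red}$ is a subdiagram, and it contains $\G$ by (a). The remaining claims hold because blowing up points which neither precede $r$ nor belong to $D^{\rm red}$ does not affect a neighbourhood of the curves of $\G$.
\end{proof}

It remains to list the reduced diagrams. A \emph{thread} of a contraction $C$ is a sequence
\[(v_0,a_0;\,v_1,a_1;\,\dots;\,v_s,a_s),\qquad s\ge0,\]
where each $v_i$, $i\geq1$, is a free successor of $v_{i-1}$ in $C$, and the $a_i$ are non-negative integers with $a_0\ge1$. A \emph{threading} $\T$ is a finite unordered family of threads, repetitions allowed, such that
\begin{itemize}
\item[(i)] no vertex is a non-initial vertex of two members of $\T$;
\item[(ii)] for each $v$, the integers attached to $v$ add up to $\omega(v)-w(v)$.
\end{itemize}
For each thread, form the list consisting of $v_0$, then $a_0$ new vertices, then $v_1$, then $a_1$ new vertices, and so on. Define $D(C,\T)$ by adding all the new vertices to $C$, keeping the proximities of $C$, and adding the following ones. Each new vertex is proximate to the last $v_i$ before it in its list. Each term of a list is proximate to the last new vertex before it, if there is one.

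\begin{teo}\label{types}
The map $(C,\T)\mapsto D(C,\T)$ is a bijection from the set of contractions with a threading onto the set of reduced $\G$-diagrams, taken up to isomorphisms which are the identity on $\G$.
\end{teo}

\begin{proof}
Let $D$ be reduced. Call the vertices of $\G$ old and the others new, and blow up one by one the points of a cluster of type $D$. By Lemma \ref{reduced}, each centre after the first is of one of three kinds: a free point of an old curve; the intersection of two old curves, in which case the centre is old; or a \emph{mixed node}, the intersection of an old curve and a new one.

The dual graph of the old curves does not change when the centre is new. An old centre of the first or third kind adds an end to it, and one of the second kind subdivides an edge. Hence the proximities between old vertices define an Enriques diagram $C$ with dual graph $\G$. An old centre at a mixed node is, in $C$, a free successor of the old vertex of that node.

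A new centre of the first kind creates one mixed node. Blowing up a mixed node replaces it by exactly one mixed node. The other blowing-ups neither create nor destroy any. Thus the mixed nodes are arranged in sequences, each started by a new free point on some $E_{v_0}$. For each sequence, list $v_0$, that free point, and the nodes of the sequence which are blown up. At each moment the current node is the intersection of the curves of the last old term and the last new term. So the list comes from a thread, and the proximities are those of $D(C,\T)$. Condition (i) holds because each point is blown up once. Condition (ii), and with it $w\le\omega$, holds because each new vertex is proximate to exactly one old vertex.

Conversely, given $(C,\T)$, go through the vertices $v$ of $C$ in an order compatible with that of $C$, starting with the origin. If $v$ is satellite in $C$, blow up the corresponding intersection of old curves. If it is non-initial in a thread, blow up the current mixed node of that thread. Otherwise blow up a general point on the curve of its predecessor. Immediately after $v$, for each thread containing $v$, blow up the new points which follow $v$ in the list. Each of these is the current mixed node, except the first one of a thread, which is a general point of $E_v$. The old curves have dual graph $\G$, and by (ii) their weights are $\omega$. We obtain a reduced $\G$-diagram, from which the first construction recovers $(C,\T)$.
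\end{proof}

\begin{exam}\label{missing}
Let $\G$ be the chain $v_0,v_1,v_2$ with weights $3,2,2$, and let $C$ be the contraction with root $v_0$ and no satellite vertex. The threads $(v_0,1;v_1,0;v_2,0)$ and $(v_2,1)$ give the diagram $D$ of the first five points of $y^3=x^5$. The second and fifth points are the new ones, and both $v_1$ and $v_2$ are proximate to the second. The extensions of $C$ defined in \cite[\S4]{AF} also have five vertices, but in them at most one vertex is proximate to any added vertex. So $D$ contains none of them, and the list in \cite[Theorem 4.2]{AF} has to be enlarged. Those extensions use only threads of the forms $(v_0,a_0)$ and $(v_0,a_0;v_1,0)$.
\end{exam}

\section{The number of contractions}\label{sec3}

For each subtree $T$ with $|\partial T|\le2$, define a polynomial in variables $X_a$, $a\in\partial T$, by
\[P_T=\Big(\prod_{a\in\partial T}X_a\Big)\sum_r\Big[\prod_{T'}P_{T'}\Big]_r .\]
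Here $T'$ runs over the components of $T-r$, and $r$ over the vertices of $T$ for which all of them satisfy $|\partial T'|\le2$. The bracket deletes the monomials of degree at least $\omega(r)$ in $X_r$ and then sets $X_r=1$.

\begin{pro}
The number of contractions is the integer $P_\G$, which can be computed in time polynomial in $n$. Any tree with weights at least $2$ is sandwiched if and only if this integer is non-zero.
\end{pro}

\begin{proof}
All the pieces adjacent to $r$ lie in $T_r-r$. By induction, the coefficient of $\prod X_a^{i_a}$ in $P_T$ therefore counts the admissible dissections of $T$ with $w\le\omega$ on $T$ and with $i_a$ pieces adjacent to $a$. There are $O(n^2)$ subtrees to consider, since each is cut out by at most two edges. The polynomials have at most two variables (three inside the bracket), degree at most $n$ in each, and coefficients at most $n!$. The last claim follows from Lemma \ref{reduced} and Theorem \ref{types}, whose proofs apply to any weighted tree, because every contraction has a threading by threads $(v,1)$.
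\end{proof}

\begin{teo}\label{catalan}
A sandwiched graph with $n$ vertices has at most $\Cat_n=\frac1{n+1}\binom{2n}{n}$ contractions. Equality holds if and only if it is a chain with all weights at least $n$.
\end{teo}

\begin{proof}
Let $A(\G)$ be the number of admissible dissections. Every dissection of a chain is admissible, and the choice of the root gives the Catalan recursion, so $A=\Cat_n$ for a chain. Always $w(v)\le n$. For a chain, $w(v)=n$ is attained by taking $v$ as the root and then always the vertex farthest from $v$. This settles the case of chains.

If $\G$ is not a chain, there is a vertex $p$ with $\delta(p)\ge3$ such that two components $\alpha,\beta$ of $\G-p$ are chains attached to $p$ by an end. Let $a,b$ be their numbers of vertices, and put $\G_0=\G-\alpha-\beta$. Let $\G'$ be obtained from $\G_0$ by attaching at $p$ a single chain $\gamma$ with $a+b$ vertices. It has fewer ends than $\G$, so it suffices to prove $A(\G)<A(\G')$.

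An admissible dissection with $\G_0\subset T_p$ amounts to an arbitrary dissection of the chain $\alpha\cup\{p\}\cup\beta$ (respectively $\{p\}\cup\gamma$), together with admissible dissections of the components of $\G_0-p$. So $\G$ and $\G'$ have equally many of these.

In any other admissible dissection of $\G$, the set $\partial T_p$ meets $\G_0$. Hence $T_p$ contains $\alpha$ or $\beta$, which is then a piece. We transplant this piece, with its dissection, as follows.
\begin{enumerate}
\item If $\beta\subset T_p$, remove $\beta$, attach it to the far end of $\alpha$, and add it to the pieces containing that end.
\item Otherwise remove $\alpha$, insert it in the edge joining $p$ to $\beta$, and add it to the pieces containing an extremity of that edge.
\end{enumerate}
The pieces inside the transplanted chain are intervals, and the others keep their number of adjacent vertices. So we get an admissible dissection of $\G'$ with $\G_0\not\subset T_p$. In case 1 the number $|T_p\cap\gamma|$ is either $a+b$ or less than $a$. In case 2 it lies in $[a,a+b)$. Each operation can be undone, so the map is injective.

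It is not surjective. If $\gamma\subset T_p$ for a dissection in the image, then the root of $\gamma$ is among its first $a$ vertices. On the other hand, we may choose a root $r\in\G_0-p$, take the vertex closest to $r$ in every piece not contained in $\gamma$, and dissect $\gamma$ starting at its far end.
\end{proof}

\section{The ideals of a given equisingularity class}\label{sec4}

Fix a $\G$-diagram $D$. Let $V(D,\OO)$ be the set of $K\in\Cl(D)$ such that the germ $(S_K,E_K)$ is biholomorphic to $(Y,E)$ by a map respecting the labels $v\in\G$. The set of all $K$ with $\OO_K$ analytically isomorphic to $\OO$ is the union of the finitely many sets obtained in this way from the labellings of $E$, and any two of these are equal or disjoint. Put
\[h(\OO)=\dim H^1(Y,\Theta_Y(-\log E)).\]
This is the dimension of the space of first order equisingular deformations of the resolution \cite{Wahl}.

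\begin{lem}\label{connected}
$V(D,\OO)$ is non-empty and path connected.
\end{lem}

\begin{proof}
For $u\in D\setminus\G$ of weight $b$, let $N_u$ be the germ of $\OO_{\PP^1}(-b)$ along its zero section $E_u$. For $u\in\G$, let $N_u$ be the germ of $Y$ along $E_u$; it has the same form by (N1). A \emph{gluing datum} $g$ assigns to each edge $\{u,u'\}$ of $\G_D$ not in $\G$ a biholomorphic germ $(N_u,z)\to(N_{u'},z')$, with $z\in E_u$ and $z'\in E_{u'}$, which sends $E_u$ to a curve transversal to $E_{u'}$. The points chosen on each curve must be distinct, and distinct from the nodes of $E$.

Plumbing the $N_u$, $u\notin\G$, to $Y$ according to $g$ gives a smooth surface germ along a curve with dual graph $\G_D$. As in \cite{Spi,AF}, this curve blows down to a smooth point, and a choice of coordinates there gives a cluster in $V=V(D,\OO)$. By (N1), every element of $V$ arises in this way. A change of coordinates moves the cluster inside $V$ along an orbit of a connected group of jets. So $g$ determines a path component of $V$.

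Let $g^0,g^1$ be two gluing data. Trivialize each $N_u$ over an affine line in $E_u$ containing the nodes and the points of both data. Each gluing germ then reads $z+\xi\mapsto z'+\varphi(\xi)$ with $\varphi(0)=0$. Interpolate all the $z$, $z'$ and $\varphi$ linearly with a parameter $\tau\in\CC$. Distinctness, invertibility and transversality amount to the non-vanishing of finitely many polynomials in $\tau$, and they hold at $\tau=0,1$. We thus obtain gluing data $g^\tau$ over a connected open set $U\ni0,1$ with finite complement.

Locally on $U$ the plumbing can be done with uniform neighbourhoods, and it gives a smooth holomorphic family of surfaces. By (N3) this blows down to a smooth family of surface germs along a section. Relative coordinates along the section give a holomorphic map $\tau\mapsto K_\tau\in\Cl(D)$ with values in $V$. So the path component determined by $g^\tau$ is locally constant on $U$, hence constant.
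\end{proof}

Choose a cycle $Z$ with support $E$ which satisfies (N2) and $H^1(Y,\Theta_Y(-Z))=0$; a large multiple of an anti-ample cycle will do. A vector field preserves the ideal $(s^it^j)$ if and only if it preserves its radical. Hence the sheaf of derivations of $Z$ is $\Theta_Z=\Theta_Y(-\log E)/\Theta_Y(-Z)$, and
\begin{equation}\label{hZ}
h^1(Z,\Theta_Z)=h(\OO).
\end{equation}
The cycles $Z_K\subset S_K$ with the same coefficients form a flat projective family $\rho:\ZZ\to M=\Cl(D)$. Near each point of $\ZZ$ it is analytically a product.

\begin{lem}\label{KS}
The Kodaira--Spencer map $\kappa_K:T_KM\to H^1(Z_K,\Theta_{Z_K})$ is surjective for every $K\in M$.
\end{lem}

\begin{proof}
Write $\Theta_K=\Theta_{S_K}(-\log\Delta_K)$. The map $\kappa_K$ is the composite of the Kodaira--Spencer map $T_KM\to H^1(\Theta_K)$ of the pairs $(S_K,\Delta_K)$ with $H^1(\Theta_K)\to H^1(\Theta_{Z_K})$. The second map is onto, because $\Theta_K\to\Theta_{Z_K}$ has a cokernel with finite support, and $H^2$ vanishes for coherent sheaves on $S_K$.

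We prove that the first map is onto for every Enriques diagram, by induction on the number of points. Let $p$ be an extremal point, $K'=K-p$, and let $\sigma:S_K\to S_{K'}$ be the blowing-up of $p$. Then $\sigma_*\Theta_K$ consists of the fields in $\Theta_{K'}$ which vanish at $p$. Take coordinates $s,t$ at $p$ with $\Delta_{K'}\subset\{st=0\}$. The lifts of $s\partial_s,t\partial_t$ generate a free subsheaf of $\Theta_K$, and $\sigma$ is finite on the support of the quotient. Hence $R^1\sigma_*\Theta_K=0$.

If $p=O$, it follows that $H^1(\Theta_K)=0$. Otherwise we get an exact sequence
\[T\to H^1(\Theta_K)\to H^1(\Theta_{K'})\to0,\]
where $T=T_p\Delta_{K'}$ if $p$ is free and $T=0$ if $p$ is satellite. Now $T$ is the tangent space to the fibre of the submersion $\Cl(D)\to\Cl(D-p)$, and the first arrow is, up to sign, the Kodaira--Spencer map of that fibre. The claim follows from the induction hypothesis.
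\end{proof}

\begin{teo}\label{moduli}
For every $\G$-diagram $D$, the set $V(D,\OO)$ is a non-empty, smooth, irreducible, locally closed algebraic subvariety of $\Cl(D)$, of dimension $f(D)-h(\OO)$.
\end{teo}

\begin{proof}
Put $V=V(D,\OO)$ and $d=f(D)-h(\OO)$. By (N2) and GAGA, $V$ is the image in $M$ of the scheme $I$ of label-preserving isomorphisms from $Z$ to the fibres of $\rho$. These isomorphisms preserve the degrees of line bundles on each component. So their graphs have a fixed Hilbert polynomial, $I$ is of finite type, and $V$ is constructible. By Lemma \ref{KS} and \eqref{hZ}, $\dim\ker\kappa_K=d$ for all $K\in V$.

Let $V_0\subset V$ be a smooth locally closed subvariety of dimension $\dim V$. By generic smoothness, $I$ has an analytic section over a neighbourhood in $V_0$ of a general point $K$. The family $\ZZ$ is trivial there, so $T_KV_0\subset\ker\kappa_K$. Hence $\dim V\le d$.

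Let $\mathcal N$ be the kernel of the Kodaira--Spencer homomorphism $\Theta_M\to R^1\rho_*\Theta_{\ZZ/M}$ of analytic sheaves. By the local product structure, $\Theta_{\ZZ/M}$ is flat over $M$ and restricts to $\Theta_{Z_K}$ on each fibre. As the fibres are curves, its $R^1\rho_*$ commutes with base change. The homomorphism is therefore surjective, by Lemma \ref{KS} and Nakayama's lemma. Tensoring with the residue field at $K$ shows that every vector of $\ker\kappa_K$ is the value of a local section of $\mathcal N$.

Locally on $M$, a section of $\mathcal N$ lifts to a holomorphic vector field on $\ZZ$. Since $\rho$ is proper, the flow of the lift identifies the labelled fibres of $\rho$ along the trajectories. Thus the local flows of $\mathcal N$ preserve $V$. Composing $d$ of them, we obtain through each $K\in V$ a $d$-dimensional submanifold $L_K\subset V$.

Let $G$ be the union of the singular locus of $\overline V$ and the closure of $\overline V\setminus V$. It is a closed algebraic set of dimension less than $d$. The Zariski and classical closures of a constructible set agree, so the local flows also preserve $G$. If $K\in V\cap G$, then $L_K\subset G$, which is impossible. Hence $V=\overline V\setminus G$ is smooth and locally closed. It contains the $L_K$, so it has dimension $d$ everywhere. By Lemma \ref{connected} it is non-empty and connected, hence irreducible.
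\end{proof}

\section{Algebraic projections}\label{sec5}

Say that a $\G$-diagram $D$, or its contraction, is \emph{attained} by $\OO$ if $\OO_K\cong\OO$ as $\CC$-algebras for some $K\in\Cl(D)$. We first prove that a minimal singularity attains every diagram, and then that other singularities attain just one reduced diagram.

We work with pairs $(W,E)$, where $W$ is a smooth projective rational surface and $E$ is a normal crossing tree of rational curves with graph $\G$. Two pairs are \emph{equivalent} if a birational map restricts to an isomorphism between Zariski neighbourhoods of the curves and takes one curve onto the other. Blowing up $K$ on $\PP^2$ gives a pair, whose class determines $\OO_K$. We blow up points of $W\setminus E$ freely, without changing notation. Points of birational surfaces, proper or infinitely near, are identified when they have the same local ring.

\begin{lem}\label{jets}
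Let $(W,E)$ and $(W',E')$ have birational morphisms $\pi,\pi'$ to Hirzebruch surfaces which contract $E,E'$ to points $P,P'$. Suppose that the germs of $W$ along $\pi^{-1}(P)$ and of $W'$ along $\pi'^{-1}(P')$ are biholomorphic, by a map taking $E$ to $E'$. Then the pairs are equivalent.
\end{lem}

\begin{proof}
Identify the local rings of $P$ and $P'$ with $R$. The map descends to an automorphism of $(\CC^2,O)$ taking one cluster to the other. Any automorphism with the same jet of high order acts in the same way on the cluster. So it suffices to show that every invertible jet comes from an automorphism of $R$. We argue as in \cite{Ani}.

Linear maps are automorphisms of $R$. For $d\ge2$, let $M_d$ be the set of homogeneous vector fields $\xi$ of degree $d$ such that some automorphism of $R$ equals $\mathrm{id}+\xi$ modulo $\m^{d+1}$. It is an additive group stable under $GL_2$. Homotheties act by their $(d-1)$-th powers, so it is a submodule. The module of all fields of degree $d$ is the sum of two non-isomorphic irreducible ones: the divergence-free fields and the multiples of the Euler field. The automorphisms $(x,y+x^d)$ and $(x,y+x^{d-1}y)$ show that $M_d$ contains a non-zero divergence-free field and a field with non-zero divergence. So $M_d$ is the whole module, and we conclude by induction on the order of the jet.
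\end{proof}

A \emph{line model at $v\in\G$} is a birational morphism $\pi:W\to\PP^2$ which maps $E_v$ onto a line $\ell$ and contracts the rest of $E$. An \emph{arm} at $v$ is a component $B$ of $\G-v$. Write $u_B$ for its vertex adjacent to $v$, $E_B$ for its curve, and $P_B=\pi(E_B)\in\ell$. These points are distinct. Let $m_B$ be the multiplicity of $E_{u_B}$ in $\pi^*\ell$. It is the number of centres of $\pi$ on $\ell$ which are equal or infinitely near to $P_B$. As $\ell^2=1$,
\begin{equation}\label{budget}
\sum_Bm_B\le\omega(v)+1 .
\end{equation}
Call $B$ \emph{straight} if every component of $\pi^{-1}(P_B)$ which lies in or meets $E_B$ has multiplicity one in $\pi^*\ell$. Then $m_B=1$. Both $m_B$ and straightness are read from a local equation of the image of $E_v$ at $P_B$, so they depend on $\pi$ only through the point $P_B$.

\begin{lem}\label{ruled}
Given a line model at $v$, let $\B$ be a set of arms, $\sigma=\omega(v)-\sum_{B\in\B}m_B$, and $k\in\{0,1\}$ with $k\le\sigma$. There is a birational morphism $\psi:W\to\FF_k$ which maps $E_v$ onto a section $s$ with $s^2=-k$, and such that:
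\begin{itemize}
\item[(a)] if $B\in\B$, then $E_B$ is contracted to $P_B$; otherwise $E_{u_B}$ is mapped onto a fibre and the rest of $E_B$ is contracted;
\item[(b)] the $\psi$-exceptional curves not in $E$ which meet $E_v$ have multiplicity one in $\psi^*s$;
\item[(c)] if $B\notin\B$ and $m_B=1$, the components of $E_B$ other than $E_{u_B}$ are contracted to the same points as on the blowing-up of $\PP^2$ at $P_B$.
\end{itemize}
\end{lem}

\begin{proof}
Blow up a general point of $\PP^2$. The lines through it give a ruling of $W$ with section $E_v$, and the $E_B$ lie in distinct fibres. We use (N4). In the fibre containing $E_B$, $B\in\B$, keep only the strict transform of the line. In every other fibre keep only the component which meets $E_v$. We reach a Hirzebruch surface on which (a) holds and $E_v$ has self-intersection $-\sigma$. Elementary transformations at $\sigma-k$ general points raise this to $-k$, so the resulting surface is $\FF_k$. The curves in (b) are the $\sigma-k$ fibres contracted in this last step, and they go to distinct points of $s$. In the situation of (c), the fibre is obtained by blowing up $P_B$ and contracting a general line through it, which does not affect the points in question.
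\end{proof}

For an arm $B$ at $v$, put $\sigma_B=\omega(v)-\sum_{B'\ne B}m_{B'}$. If $\sigma_B\ge1$, apply Lemma \ref{ruled} to the set of arms $B'\neq B$ with $k=1$, and contract $s$. The result is a line model at $u_B$, and we say that we have \emph{moved to $u_B$}. In the new model, the arm $A$ containing $v$ has $m_A=1$, and the $P_{B'}$ lie in the first neighbourhood of $P_A$. The pull-back of the new line to $\FF_1$ is $s$ plus a fibre. So, by (b), $A$ is straight if all the $B'\ne B$ were.

\begin{lem}\label{straight}
If $\OO$ is minimal and there is a line model at $v$, then there is one in which all the arms are straight.
\end{lem}

\begin{proof}
We claim that, for an arm $B$ with $\sigma_B\ge1$ in a line model at any vertex $v$, there is a line model at $v$ in which $B$ is straight and the points $P_{B'}$, $B'\neq B$, are unchanged.

Note that $\sigma_B\geq1$ if $m_B\ge2$, by \eqref{budget}. Also $\sigma_B\ge1$ if all the arms have $m=1$, since $\omega(v)\ge\delta(v)$. Suppose that the claim is known for the arms in some set, and that the remaining arms have $m=1$. Then we can straighten all the arms of the set without changing the remaining ones: first those with $m\ge2$, and then the others. In particular, the claim implies the lemma.

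We prove the claim by induction on the size of $B$. Move to $u=u_B$. The arm $A$ containing $v$ has $m_A=1$, and the other arms at $u$ are smaller than $B$. Straighten all of them, keeping $P_A$. Now $\sigma_A=\omega(u)-\delta(u)+1\ge1$, so we may move back to $v$. In the resulting model $B$ is straight. By Lemma \ref{ruled}(c), each $B'\ne B$ is again contracted to $P_{B'}$.
\end{proof}

\begin{teo}\label{minimal}
Let $\OO$ and $\OO'$ be minimal singularities on blowing-ups of complete $\m$-primary ideals of $R$. If they are analytically isomorphic, then they are isomorphic as $\CC$-algebras. In particular, $\OO$ attains every $\G$-diagram $D$, and $\OO_K\cong\OO$ for all $K\in V(D,\OO)$.
\end{teo}

\begin{proof}
Call $(W,E)$ \emph{standard} if some ruling of $W$ has a reduced fibre $\Phi=E+L_1+\dots+L_e$, where the $L_i$ are disjoint $(-1)$-curves, each meeting $E$ once. Since $\Phi\cdot E_v=0$, exactly $\omega(v)-\delta(v)$ of them meet $E_v$.

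\textbf{Step 1.} \emph{The pair of $\OO$ is equivalent to a standard pair.} Let $r$ be the least point of $\G$ in a cluster defining $\OO$. Its local ring is isomorphic to $R$, so we may assume that $r=O$. Then $E_r$ maps onto the negative section of $\FF_1$, and the rest of $E$ is contracted. Two elementary transformations at general points make $E_r$ a section of self-intersection $1$ of $\FF_1$. Contracting the new negative section gives a line model at $r$.

Straighten all its arms, and apply Lemma \ref{ruled} to the set of all arms with $k=0$. This is allowed, as $\sigma=\omega(r)-\delta(r)\ge0$. The curve $s$ is a fibre of the second ruling of $\FF_0$. The fibre $\Phi=\psi^*s$ contains $E$, and all its components which lie in or meet $E$ have multiplicity one.

A connected component of $\Phi-E$ meets $E$ at a single point, say $L\cap E_v$. When $\Phi$ is blown down onto $E_v$, this component goes to a point. Since $L$ has multiplicity one, it is the exceptional curve of that point, and the later centres over the point are not on $E_v$. Undoing these later blowing-ups for every component gives an equivalent standard pair. The same applies to $\OO'$.

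\textbf{Step 2.} \emph{All standard pairs whose germ along the curve is biholomorphic to $(Y,E)$ are equivalent.} As in Lemma \ref{connected}, the germ of such a pair along $\Phi$ is obtained by plumbing the $L_i$ to $Y$ by means of germs $g_1,\dots,g_e$. We number the $L_i$ so that the component met by $L_i$ depends only on $i$.

Conversely, every such gluing datum comes from a standard pair. Indeed, in the plumbed tree each weight equals the valency. Successive contraction of ends leaves a rational curve of self-intersection $0$. By (N1) a neighbourhood of it embeds in $\PP^1\times\PP^1$, and we blow up again.

Fix $i$. Blow $\Phi$ down onto $L_i$, and make the other fibres irreducible. This gives a morphism to a Hirzebruch surface, and the connected curve $\Phi-L_i\supset E$ is the fibre over a point. The germ along $\Phi-L_i$ does not depend on $g_i$. So, by Lemma \ref{jets}, two standard pairs whose data differ in at most one entry are equivalent. Given two arbitrary data, choose a third one whose points on $E$ are different from those of both. It is reached from each of them by changing one entry at a time.
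\end{proof}

We turn to the opposite behaviour. Let $\Sat$ be the set of points infinitely near to $O$ which are satellite or infinitely near to a satellite point.

\begin{lem}\label{noether}
Let $H$ be the homaloidal net of a plane Cremona map, with multiplicities $m_q$. If $m_O>0$, then $\sum_{q\in\Sat}m_q<8m_O$.
\end{lem}

\begin{proof}
The multiplicity $m_q$ of the mobile net depends only on the local ring of $q$. In this proof, points of a surface may be proper or infinitely near. Let $\Sigma$ be a Hirzebruch surface with function field $\CC(x,y)$ and fibre $F$. Write $H\equiv-\frac a2K_\Sigma+bF$, where $a=H\cdot F\ge1$. Noether's equations (see \cite{Alb}), summed over the points of $\Sigma$, read
\[\sum m_q=4a+2b-3,\qquad\sum m_q^2=2a^2+2ab-1 .\]
If all these $m_q$ are at most $a/2$, they give $ab\le1-3a/2$, and hence
\begin{equation}\label{NF}
b<0,\qquad\sum m_q<4a .
\end{equation}

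Among the ruled surfaces $\Sigma$ of which $O$ is a point, choose one with $a$ minimal. Then $m_O\le a$. Let $q\in\Sat$ be satellite, proximate to its predecessor $q'$ and to $q''\geq O$. Since $q'$ is also proximate to $q''$, we have $2m_q\le m_q+m_{q'}\le m_{q''}\le m_O$. Hence $m_q\le a/2$ for all $q\in\Sat$.

An elementary transformation at a proper point of multiplicity $m>a/2$ preserves $a$. It replaces that point by one of multiplicity $a-m<m$, and it keeps all the other points. After finitely many such transformations we reach a surface $\Sigma'$ on which \eqref{NF} holds. No point of $\Sat$ has been a centre, so all of them are points of $\Sigma'$. If $O$ has been a centre, then $\sum_{\Sat}m_q<4a<8m_O$.

Otherwise $O$ is a point of $\Sigma'=\FF_k$. A section $s$ with $s^2=-k$ satisfies $0\le H\cdot s=\frac a2(2-k)+b$, so $k\le1$. If $k=0$, then $H\cdot s<a$, and the second ruling contradicts the minimality of $a$. So $k=1$, and contracting $s$ gives a plane on which $H$ has degree $d=a+H\cdot s<3a/2$. There $\sum m_q=3d-3\geq m_O>0$ and $\sum m_q^2=d^2-1$. Hence some proper point $P$ has $m_P>d/3$. The lines through $P$ give a ruling with $H\cdot F=d-m_P<a$. By minimality $O$ is not a point of the blowing-up of $P$, that is, $P=O$. Therefore $m_O+\sum_{\Sat}m_q\le3d-3<9m_O$.
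\end{proof}

Recall from \cite[\S2]{AF} that $J$ is an \emph{S-ideal} if its dicritical points are free and extremal. Then $Bl_J(R)$ has a single singularity, and the diagram of $J$ is reduced.

\begin{teo}\label{rigid}
Let $J$ be an S-ideal with cluster $K$ and singularity $\OO\supset R$. Assume that
\[\sum_{q\in\Sat}\nu_q(p)\ge8\,\nu_O(p)\qquad\text{for every dicritical point }p .\]
Then every local birational $\CC$-homomorphism $\varphi:R\to\OO$ maps $R$ into $R$. Moreover, if $K'$ is a cluster with a reduced $\G$-diagram and $\OO_{K'}\cong\OO$, then an automorphism of $R$ takes $K'$ to $K$. So, up to automorphisms of $\G$, only one reduced diagram and only one contraction are attained by $\OO$.
\end{teo}

\begin{proof}
The functions $\varphi(x),\varphi(y)$ define a Cremona map whose lift to $S_K$ is regular along $E_K$ and contracts $E_K$ to $O$. Its net has degree zero on each component of $E_K$. So its multiplicities have excess zero at the non-dicritical points of $K$, and $m_q=\sum_pm_p\nu_q(p)$ for $q\in K$, where $p$ runs over the dicritical points. The hypothesis gives $\sum_\Sat m_q\ge8m_O$, and Lemma \ref{noether} forces $m_O=0$. Thus the Cremona map is regular at $O$ and fixes it, that is, $\varphi(R)\subset R$.

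Now let $\varphi$ be the restriction of an isomorphism $\OO_{K'}\to\OO$. If $\varphi(R)\ne R$, then $R$ is infinitely near to $\varphi(R)$ by Zariski's factorization theorem, so $\varphi(\m)R$ is principal. Then $\m\OO_{K'}$ is principal. This is impossible, because the pull-back of $\m$ to $S_{K'}$ has degree one on the curve of the root, which lies in $E_{K'}$. So $\varphi$ is an automorphism of $R$.

A cluster with a reduced diagram consists exactly of the points $q\geq O$ which strictly precede some closed point of the exceptional curve of the minimal resolution. It is therefore determined by the inclusion $R\subset\OO_{K'}$, and $\varphi$ takes $K'$ to $K$. Finally, if $D$ is attained then so is $D^{\rm red}$, since the local ring of its root is isomorphic to $R$.
\end{proof}

\begin{exam}
Let $k\ge2$. Take the first three points $O,p_1,p_2$ of the cusp $y^2=x^3$, followed by a chain of free points $q_1,\dots,q_{14+k}$. Add $k$ free dicritical successors to each of $q_{14},\dots,q_{14+k}$. Every dicritical point $p$ has $\nu_O(p)=2$ and $\sum_\Sat\nu_q(p)\ge16$, so Theorem \ref{rigid} applies.

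The graph $\G$ has $k+17$ vertices and no non-trivial automorphism. We have $\omega(q_j)\ge k+1$ for $j\ge14$. So the dissection of the piece $\{q_{15},\dots,q_{14+k}\}$ may be replaced by any other, and $\G$ has at least $\Cat_k$ contractions. Exactly one of them is attained by $\OO$. The inequality $\omega\ge\delta$ fails only at $p_2$, which has weight $2$ and valency $3$. Thus the hypothesis of Theorem \ref{minimal} cannot be relaxed by one unit at one vertex.

If $k\ge3$, the plumbing in Lemma \ref{connected} lets us prescribe freely the cross-ratio of the node of $E$ and three dicritical points on $E_{q_{14+k}}$. Automorphisms of $R$ preserve these cross-ratios. Hence uncountably many pairwise non-isomorphic local rings birationally dominate $R$ and are analytically isomorphic to $\OO$.
\end{exam}

\end{document}
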